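\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A short proof of Yaskin's local intersection inequality]
      {A short proof of Yaskin's local intersection inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{52A30 (primary), and 42B10 (secondary)}

\keywords{$k$-intersection body, Busemann's intersection inequality, Plancherel's theorem, spherical harmonics}

\begin{abstract}
Yaskin extended Busemann's intersection inequality to $k$-intersection bodies, and to real values of $k$, for star bodies near the Euclidean ball in the Banach-Mazur distance. His proof rests on Stein's interpolation theorem for analytic families of operators. We give a short proof in which interpolation is replaced by one truncation and Plancherel's theorem. The same truncation improves the constant in his estimate for arbitrary origin-symmetric star bodies.
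\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. By an {\it origin-symmetric star body} in $\mathbb R^n$ we mean a set of the form $K=\{x:\|x\|_K\le 1\}$, where the {\it Minkowski functional} $\|\cdot\|_K$ is continuous, even, positively homogeneous of degree one, and positive away from the origin. We put $\kappa_s=\pi^{s/2}/\Gamma(1+s/2)$, so that the Euclidean unit ball $B_2^n$ has volume $\kappa_n$. The uniform probability measure on $S^{n-1}$ is denoted by $\sigma$.

The {\it intersection body} $I(K)$, introduced by Lutwak \cite{L}, has radius $\vol_{n-1}(K\cap\theta^\perp)$ in each direction $\theta\in S^{n-1}$. Busemann's intersection inequality \cite{B} says that, among bodies $K$ of a given volume, centered ellipsoids maximize the volume of $I(K)$.

More generally, Koldobsky calls an origin-symmetric star body $L$ the {\it $k$-intersection body} of $K$ when $\vol_k(L\cap H)=\vol_{n-k}(K\cap H^\perp)$ for all subspaces $H$ of dimension $k$. By \cite[Theorem 4.6]{K}, this amounts to the identity
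\begin{equation}\label{kint}
\kappa_k\,\|\theta\|_L^{-k}=\kappa_{n-k}\,I_k(\|\cdot\|_K^{-n+k})(\theta),\qquad \theta\in S^{n-1}.
\end{equation}
Here $I_p$ is the Fourier transform on even functions homogeneous of degree $-n+p$, viewed as an operator on the sphere and normalized by $I_p1=1$; see Section \ref{Prelim}. Koldobsky, Paouris, and Zymonopoulou \cite{KPZ} raised the problem of extending Busemann's inequality to $k$-intersection bodies. Yaskin \cite{Y} put it in the following form, in which the parameter is real and the body $L$ need not exist.

\begin{question}\label{Q}
Let $0<p<n/2$. Does every origin-symmetric star body $K$ in $\mathbb R^n$ satisfy
\begin{equation}\label{main}
\int_{S^{n-1}}\left|I_p(\|\cdot\|_K^{-n+p})(\theta)\right|^{n/p}d\sigma(\theta)\le\left(\frac{\vol_n(K)}{\kappa_n}\right)^{\frac np-1},
\end{equation}
with centered ellipsoids as the only cases of equality?
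\end{question}

For $p=1$ this is Busemann's theorem. Adamczak, Paouris, Pivovarov, and Simanjuntak \cite{APPS} established the inequality when $0<p<1$ and $n/p$ is an integer. The main theorem of \cite{Y} gives a positive answer for every $p$, provided that $K$ is close enough to $B_2^n$ in the Banach-Mazur distance.

The difficulty in that theorem is that $I_p\varphi$ may be unbounded even when $\varphi$ is uniformly small. A second-order expansion of (\ref{main}) at the ball therefore requires an $L^{n/p}$ estimate for $I_p$. In \cite{Y} this estimate comes from continuing $I_p$ to complex $p$, bounding quotients of Gamma functions on the edges of a strip, and applying Stein's interpolation theorem.

In this note we prove Yaskin's theorem in full (Theorem \ref{local} below) without these tools. Our observation is that both sides of (\ref{main}) are determined by volumes of level sets of homogeneous functions on $\mathbb R^n$. The required estimate is thus a weak-type inequality for the ordinary Fourier transform, and it follows in a few lines from Plancherel's theorem. The truncation we use for this is the classical device behind the Marcinkiewicz theorem and the weak Hausdorff-Young inequality; cf.\ \cite[Chapter V]{SW} and \cite[Section IX.4]{RS}. It also gives a smaller constant than the one in \cite{Y}.

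The rest of the argument follows Yaskin's plan: use linear invariance, pass to isotropic position as in \cite{ANRY}, and exploit the gap between the eigenvalues of $I_p$ in degrees two and four. We shorten this part as well. One explicit linear map takes care of the harmonics of degrees zero and two together, and one scalar inequality controls the remainder for all $p$. Besides Plancherel's theorem and the expansion in spherical harmonics, the proof quotes only the classical formula (\ref{bochner}).

\section{Preliminaries}\label{Prelim}

Throughout, $0<p<n/2$ is fixed, and
$$q=\frac{n}{n-p},\qquad r=\frac np,\qquad\text{so that}\qquad 1<q<2<r,\quad (q-1)(r-1)=1.$$
Functions on the sphere are real-valued, and $\|\cdot\|_s$ is the norm of $L^s(S^{n-1},\sigma)$. We use the Fourier transform $\widehat F(\xi)=\int_{\mathbb R^n}F(x)e^{-2\pi i\langle x,\xi\rangle}dx$, extended to tempered distributions.

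Let $H_m$ be a spherical harmonic of even degree $m$. Bochner's formula \cite[Chapter IV, Theorem 4.1]{SW} states that
\begin{equation}\label{bochner}
\left(|x|^{-n+p}H_m(x/|x|)\right)^\wedge(\xi)=\gamma\,\lambda_m\,|\xi|^{-p}H_m(\xi/|\xi|),
\end{equation}
where
$$\gamma=\pi^{\frac n2-p}\,\frac{\Gamma(\frac p2)}{\Gamma(\frac{n-p}2)},\qquad \lambda_m=(-1)^{m/2}\prod_{j=0}^{m/2-1}\frac{p+2j}{n-p+2j}.$$
Each factor in the product is less than one, so
\begin{equation}\label{gap}
1=\lambda_0>|\lambda_2|=q-1>\lambda_4>|\lambda_6|>\cdots.
\end{equation}

For an even $f\in L^2(S^{n-1})$ with expansion $\sum H_m$, set $I_pf=\sum\lambda_mH_m$. By (\ref{gap}), $I_p$ fixes constants, preserves the integral over the sphere, and does not increase the $L^2$-norm. Summing (\ref{bochner}) over $m$, we find that
\begin{equation}\label{F}
F(x)=|x|^{-n+p}f(x/|x|)\quad\text{satisfies}\quad \widehat F(\xi)=\gamma\,|\xi|^{-p}I_pf(\xi/|\xi|).
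\end{equation}
The summation is legitimate because convergence in $L^2(S^{n-1})$ implies that the homogeneous extensions of any degree in $(-n,0)$ converge as tempered distributions. In particular, $I_p$ is the operator used in \cite{Y}.

Integration in polar coordinates gives, for every $t>0$,
\begin{equation}\label{level}
\vol_n\{|F|>t\}=\kappa_n\|f\|_q^q\;t^{-q},\qquad
\vol_n\{|\widehat F|>t\}=\kappa_n\gamma^r\|I_pf\|_r^r\;t^{-r},
\end{equation}
where the second quantity is not yet known to be finite. If $f=\|\cdot\|_K^{-n+p}$, then $\vol_n(K)=\kappa_n\|f\|_q^q$. Since $q(r-1)=r$, inequality (\ref{main}) takes the form
\begin{equation}\label{norms}
\|I_pf\|_r\le\|f\|_q.
\end{equation}

\section{Main Results}

We begin by proving (\ref{norms}) up to a constant factor.

\begin{theorem}\label{bound}
Every even $f\in L^2(S^{n-1})$ satisfies
$$\|I_pf\|_r\le C_{n,p}\|f\|_q,\qquad\text{where}\quad C_{n,p}=\frac{r-1}{\gamma}\,\kappa_n^{1-\frac{2p}n}.$$
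\end{theorem}

\begin{proof}
Let $F$ be as in (\ref{F}). We may assume that $\kappa_n\|f\|_q^q=1$. Then (\ref{level}) reads
$$\vol_n\{|F|>t\}=t^{-q},\qquad \vol_n\{|\widehat F|>t\}=Vt^{-r},$$
with $V=\kappa_n\gamma^r\|I_pf\|_r^r\in[0,\infty]$. Let $G=\max\{-1,\min\{F,1\}\}$ be the truncation of $F$ at height one. By the layer-cake formula,
$$\int_{\mathbb R^n}|F-G|=\int_1^\infty t^{-q}\,dt=r-1,\qquad
\int_{\mathbb R^n}G^2=\int_0^1 2t^{1-q}\,dt=\frac{2(r-1)}{r-2}.$$
The first identity shows that $|\widehat F-\widehat G|\le r-1$, and hence $|\widehat G|\ge(|\widehat F|-(r-1))_+$, almost everywhere. The second identity, Plancherel's theorem, and the layer-cake formula now give
\begin{align*}
\frac{2(r-1)}{r-2}=\int_{\mathbb R^n}|\widehat G|^2&\ge\int_{\mathbb R^n}\big(|\widehat F|-(r-1)\big)_+^2\\
&=V\int_{r-1}^\infty2\big(t-(r-1)\big)\,t^{-r}\,dt=\frac{2(r-1)^{1-r}}{r-2}\,V.
\end{align*}
Thus $V\le(r-1)^r$. As $\frac1q-\frac1r=1-\frac{2p}n$, this is the assertion.
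\end{proof}

\begin{remark}
The value of $C_{n,p}$ plays no role below, but it sharpens the global estimates of \cite{Y}, which have $(n/2p)^{p/2}$ in its place. To see this, note that $C_{n,p}=\kappa_n^{1-2p/n}\kappa_p/\kappa_{n-p}$. The function $h(p)=\frac p2\log\frac n{2p}-\log C_{n,p}$ therefore tends to zero at both ends of $(0,n/2)$. From $(\log\Gamma)''(1+x)=\sum_{j\ge1}(x+j)^{-2}$ we get
$$h''(p)=-\frac1{2p}+\sum_{j\ge1}\frac1{(p+2j)^2}-\sum_{j\ge1}\frac1{(n-p+2j)^2}<0,$$
because the first sum is less than $\int_0^\infty(p+2s)^{-2}ds=\frac1{2p}$. Hence $h>0$, that is, $C_{n,p}<(n/2p)^{p/2}$.

For $k$-intersection bodies the bound is especially simple. If $k<n/2$ and $L$ is the $k$-intersection body of $K$, then (\ref{kint}) turns Theorem \ref{bound} into
$$\vol_n(L)^k\le\vol_n(K)^{n-k}.$$
\end{remark}

The linear invariance of the problem can also be read off from the level sets.

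\begin{lemma}\label{inv}
Let $K$ be an origin-symmetric star body and $f=\|\cdot\|_K^{-n+p}$. The ratio $\|I_pf\|_r/\|f\|_q$ does not change when $K$ is replaced by $TK$ with $T\in GL_n(\mathbb R)$. It equals one for centered ellipsoids.
\end{lemma}

\begin{proof}
A dilation of $K$ multiplies $f$ by a constant, so we may suppose that $|\det T|=1$. Then $F$ and $\widehat F$ are replaced by $F\circ T^{-1}$ and $\widehat F\circ T^t$, and the volumes in (\ref{level}) stay the same. For $K=B_2^n$ we have $f=I_pf=1$.
\end{proof}

We are ready for Yaskin's theorem.

\begin{theorem}\label{local}
For every $0<p<n/2$ there is $\varepsilon=\varepsilon(n,p)>0$ with the following property. If the Banach-Mazur distance from an origin-symmetric star body $K\subset\mathbb R^n$ to $B_2^n$ is less than $1+\varepsilon$, then (\ref{main}) holds, and it is an equality precisely when $K$ is a centered ellipsoid.
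\end{theorem}

\begin{proof}
By Lemma \ref{inv}, it suffices to prove strict inequality in (\ref{norms}) when $B_2^n\subset K\subset(1+\varepsilon)B_2^n$ and $K$ is not an ellipsoid. All constants below, including those implicit in $O(\cdot)$, depend only on $n$ and $p$.

First we give $K$ the same second moments as the ball. Let $M_K$ be the matrix with entries $\int_Kx_ix_j\,dx\big/\int_{B_2^n}x_1^2\,dx$. A change of variables gives $M_{TK}=|\det T|\,TM_KT^t$, and the inclusions above give $\Id\le M_K\le(1+\varepsilon)^{n+2}\,\Id$ as quadratic forms. Consequently,
$$T=(\det M_K)^{\frac1{2n+4}}M_K^{-1/2}\quad\text{satisfies}\quad M_{TK}=\Id,\quad T=\Id+O(\varepsilon).$$
Replace $K$ by $TK$ and write $f=\|\cdot\|_K^{-n+p}=1+\varphi$ on the sphere. Then $\|\varphi\|_\infty=O(\varepsilon)$, and $\varphi\not\equiv0$ since $K$ is not the ball.

In polar coordinates, the equality $M_K=M_{B_2^n}$ says that the even function
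$$u=\frac{n-p}{n+2}\left(\|\cdot\|_K^{-n-2}-1\right)=\frac{n-p}{n+2}\left((1+\varphi)^{\frac{n+2}{n-p}}-1\right)=\varphi+O(\varphi^2)$$
is orthogonal on the sphere to all quadratic forms, including $|\theta|^2=1$. So $u$ contains only harmonics of degree at least four. Since $\|\varphi-u\|_2=O(\varepsilon)\|\varphi\|_2$, it follows from (\ref{gap}) that
\begin{equation}\label{L2}
\|I_p\varphi\|_2\le\lambda_4\|u\|_2+\|\varphi-u\|_2\le\big(\lambda_4+O(\varepsilon)\big)\|\varphi\|_2.
\end{equation}

Now we compare the two sides of (\ref{norms}). For $s\in\{q,r\}$ put
$$\Phi_s(t)=\frac{|1+t|^s-1}{s}-t,\qquad\text{so that}\quad \Phi_s(t)=\frac{s-1}2\,t^2+O(|t|^3)\quad\text{as }t\to0.$$
By (\ref{gap}), $(r-1)\lambda_4^2<(r-1)(q-1)^2=q-1$. We may therefore fix $a>\frac{r-1}2$ with $a\lambda_4^2<\frac{q-1}2$. There is a constant $D$ such that
$$\Phi_r(t)\le at^2+D|t|^r\qquad\text{for all }t\in\mathbb R,$$
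because the first term suffices in a neighborhood of zero, and $\Phi_r(t)/|t|^r$ is bounded outside that neighborhood. Theorem \ref{bound} and the inequality $\|\varphi\|_q\le\|\varphi\|_2$ give $\|I_p\varphi\|_r^r=O(\|\varphi\|_2^r)=O(\varepsilon^{r-2})\|\varphi\|_2^2$. Together with (\ref{L2}), this yields
$$\int_{S^{n-1}}\Phi_r(I_p\varphi)\,d\sigma\le\big(a\lambda_4^2+O(\varepsilon)+O(\varepsilon^{r-2})\big)\|\varphi\|_2^2.$$
On the other hand, since $\|\varphi\|_\infty=O(\varepsilon)$,
$$\int_{S^{n-1}}\Phi_q(\varphi)\,d\sigma=\Big(\frac{q-1}2+O(\varepsilon)\Big)\|\varphi\|_2^2.$$
If $\varepsilon$ is small enough, the first of these integrals is strictly less than the second. Adding to them the equal numbers $\int I_p\varphi\,d\sigma$ and $\int\varphi\,d\sigma$, we obtain
$$\frac{\|I_pf\|_r^r-1}r<\frac{\|f\|_q^q-1}q\le\frac{\|f\|_q^r-1}r.$$
The last step is Bernoulli's inequality $x^{r/q}\ge1+\frac rq(x-1)$ with $x=\|f\|_q^q$. Hence $\|I_pf\|_r<\|f\|_q$, as required.
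\end{proof}

\begin{thebibliography}{9}

\bibitem{APPS} R.~Adamczak, G.~Paouris, P.~Pivovarov, and P.~Simanjuntak, {\it From intersection bodies to dual centroid bodies: a stochastic approach to isoperimetry}, arXiv:2211.16263.

\bibitem{ANRY} M.~A.~Alfonseca, F.~Nazarov, D.~Ryabogin, and V.~Yaskin, {\it A solution to the fifth and the eighth Busemann-Petty problems in a small neighborhood of the Euclidean ball}, Adv. Math. {\bf 390} (2021), Paper No.~107920.

\bibitem{B} H.~Busemann, {\it Volume in terms of concurrent cross-sections}, Pacific J. Math. {\bf 3} (1953), 1--12.

\bibitem{K} A.~Koldobsky, {\it Fourier Analysis in Convex Geometry}, American Mathematical Society, Providence, RI, 2005.

\bibitem{KPZ} A.~Koldobsky, G.~Paouris, and M.~Zymonopoulou, {\it Isomorphic properties of intersection bodies}, J. Funct. Anal. {\bf 261} (2011), 2697--2716.

\bibitem{L} E.~Lutwak, {\it Intersection bodies and dual mixed volumes}, Adv. Math. {\bf 71} (1988), 232--261.

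\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, New York, 1975.

\bibitem{SW} E.~M.~Stein and G.~Weiss, {\it Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, Princeton, NJ, 1971.

\bibitem{Y} V.~Yaskin, {\it On a generalization of Busemann's intersection inequality}, arXiv:2208.03882.

\end{thebibliography}

\end{document}
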